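\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\ii}{{\bm i}}
\newcommand{\ud}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Imm}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\title[A short proof of adiabatic compactness]{A short proof of compactness in the adiabatic limit of disk vortices}
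\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Xu showed that a bounded sequence of disk vortices with Lagrangian boundary condition subconverges, in the adiabatic limit, to a stable scaled holomorphic disk. We give a short proof of their theorem. One covering argument locates all the bubbles at once, and the limiting tree is read off from a finite list of lengths. The only estimates needed are a mean value inequality and an annulus lemma, both uniform in the area form and both proved here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the compactness theorem of Wang and Xu \cite{WX} for vortices on a disk whose area tends to infinity. We first recall where the theorem comes from, then describe the proof and the earlier ideas on which it draws.

\subsection{The adiabatic limit}

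The symplectic vortex equation is due to Cieliebak--Gaio--Salamon \cite{CGS} and Mundet \cite{Mu}. It couples a connection $A$ to a map $u$ into a Hamiltonian $G$-manifold $(X,\omega,\mu)$. On the unit disk $\D$, with an invariant Lagrangian $L\subset\mu^{-1}(0)$ as boundary condition, it reads
\begin{equation}\label{disk}
\bar\partial_Au=0,\qquad F_A+\lambda^2\mu(u)\,ds\wedge dt=0,\qquad u(\partial\D)\subset L.
\end{equation}
Gaio and Salamon \cite{GS} studied the limit $\lambda\to\infty$ on closed surfaces. Vortices then approach holomorphic curves in $\bar X=\mu^{-1}(0)/G$, and spheres in $X$, spheres in $\bar X$ and vortices over $\C$ may bubble off. Ziltener \cite{Z1,Z2} constructed bubble trees for vortices over $\C$ with aspherical target.

Wang and Xu \cite{WX} treated \eqref{disk}, where disks and vortices over the half plane appear as well. Their aim was the open quantum Kirwan map, proposed in \cite{Wo} and later constructed by Woodward and Xu \cite{WoX}. The latter paper refers to \cite{WX} for compactness, and we know of no other proof.

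\subsection{The main result and its proof}

Here is the theorem in rough form. The precise statement is Theorem \ref{main}, which is \cite[Theorem 4.5]{WX}.

\begin{thm}[Wang--Xu]
Let $\lambda_i\to\infty$. Every sequence of solutions of \eqref{disk} for $\lambda=\lambda_i$, with $k$ boundary markings, bounded energy and images in a fixed compact set, has a subsequence converging modulo gauge to a stable scaled holomorphic disk.
\end{thm}

The proof in \cite{WX} finds the bubbles one after another. It distinguishes six types of blow-up, uses an energy gap for each, and grows the tree by several inductions. These rest on four soft rescaling propositions and on Gromov compactness for vortices with convergent area forms. The estimates involve a specially constructed metric on $X$ and an equivariant isoperimetric inequality. Our proof uses none of these ingredients. It has three parts.

\begin{enumerate}
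\item \emph{The tree is written down directly.} For each vortex we choose well separated disks of energy at least $\delta$, smallest first. Their radii, their mutual distances, their distances to the boundary and the number $1/\lambda$ determine the tree. It is stable by construction (Section \ref{sec:tree}).
\item \emph{One annulus lemma handles every neck.} Since $1/\lambda$ is on the list, each neck lies entirely above or entirely below that scale. Up to a controlled exact form, the energy is the symplectic area of a map to $\bar X$ in the first case, and of a map to $X$ in the second. The ordinary isoperimetric inequality applies to both (Proposition \ref{annulus}).
\item \emph{In Coulomb gauge a vortex is a holomorphic curve} in $\C\times X\times\g^\C$, for a smooth almost complex structure. So regularity and removal of singularities for vortices need no separate treatment (Proposition \ref{finite}).
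\end{enumerate}

\subsection{Relation to earlier work}

For holomorphic curves it is a known device to secure a gradient bound before forming the nodal limit; see Bourgeois--Eliashberg--Hofer--Wysocki--Zehnder \cite[Section 10.2]{BEHWZ} and Groman \cite{Grn}. Our Lemma \ref{select} is a selection of Vitali type, and its closest precedent is the bubble configuration of Swaminathan \cite[Section 4]{Sw}. The tree is the usual tree of clusters of a degenerating point configuration, colored as in \cite{MW}.

The interior computation behind the mean value inequality is that of \cite{GS,Z1}. Wehrheim \cite{We2} observed that her boundary inequality makes a special metric unnecessary for holomorphic curves, and we carry this over to vortices. Deriving decay on annuli from an isoperimetric inequality is standard \cite{MS,GS,Z1,WX}, and Ziltener \cite{Z1} deduced an equivariant inequality from the ordinary one by a different route. The graph construction is Gromov's \cite{Gr}. It is applied to the section $u$ alone in \cite{Ott,WX}, which gives an almost complex structure that is only continuous. What this paper adds is the combination (1)--(3).

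\subsection{Organization of this paper}

Section \ref{sec:setup} fixes notation, states the two estimates and lists the results we quote. Section \ref{sec:local} treats sequences with bounded energy density. Section \ref{sec:stable} defines the limit objects and states the main theorem. Section \ref{sec:tree} constructs the tree, and Section \ref{sec:proof} completes the proof. The two estimates are proved in Appendix \ref{app}.

\section{Vortices with Boundary in an Invariant Lagrangian}\label{sec:setup}

\subsection{The vortex equation}

\subsubsection*{The target}
Let $G$ be a compact Lie group, and identify $\g$ with $\g^*$ by an invariant inner product. Let $G$ act on $(X,\omega)$ with generating vector fields $\X_\xi$ and equivariant moment map $\mu$, so that $d\langle\mu,\xi\rangle=\omega(\X_\xi,\cdot)$.

\begin{hyp}\label{hyp}
The map $\mu$ is proper and has $0$ as a regular value, and $G$ acts freely on $\mu^{-1}(0)$.
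\end{hyp}

Fix a closed invariant Lagrangian submanifold $L\subset\mu^{-1}(0)$ and an invariant compatible almost complex structure $J$. We always use the metric $\omega(\cdot,J\cdot)$. The quotient $\bar X$ inherits $\bar\omega$, $\bar J$ and the Lagrangian $\bar L=L/G$. Let $U$ be a compact invariant tubular neighborhood of $\mu^{-1}(0)$, and let $\pi:U\to\bar X$ be the nearest point projection followed by the quotient map.

Fix also a compact invariant set $K\supset U$. \emph{All vortices below take values in $K$.} The letter $C$ denotes constants depending only on these data. When a sequence is given, $C$ may also depend on the sequence, but not on its index.

\subsubsection*{The equation and the energy}
Let $\Hh$ be the closed upper half plane and $\D$ the closed unit disk, with coordinate $z=s+\ii t$. We write $B_r(c)$ for an open disk in $\C$, and $B_r^+(c)=B_r(c)\cap\Hh$. Let $\Sigma$ be an open subset of $\C$, $\Hh$ or $\D$, and let $\sigma\ge0$ be a smooth function on it. For $A=\phi\,ds+\psi\,dt\in\Omega^1(\Sigma,\g)$ and $u:\Sigma\to X$ put
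\[
v_s=\partial_su+\X_\phi,\qquad v_t=\partial_tu+\X_\psi,\qquad \kappa=\partial_s\psi-\partial_t\phi+[\phi,\psi].
\]
A smooth pair $\vv=(A,u)$ is a {\bf $\sigma$-vortex} if
\begin{equation}\label{vortex}
v_t=Jv_s,\qquad \kappa+\sigma\mu(u)=0,\qquad u(\partial\Sigma)\subset L.
\end{equation}
Its {\bf energy density} is $e=|v_s|^2+\sigma|\mu(u)|^2$, and $E(\vv;\Omega)=\int_\Omega e\,ds\,dt$. The equation and $e$ are invariant under gauge transformations $g^*\vv=(g^{-1}dg+g^{-1}Ag,\,g^{-1}u)$. The pullback of $\vv$ by a conformal map $\tau$ is a vortex for $|\tau'|^2\sigma\circ\tau$, with density $|\tau'|^2e\circ\tau$. An {\bf affine vortex} is a $1$-vortex of finite energy on $\C$ or $\Hh$.

Denote by $[u]$ the induced map to the metric space $X/G$. Since $A$ can be gauged away along a path, the image of a path under $[u]$ has length at most $\int\sqrt e\,|dz|$.

The first identity below is the local form of the energy identity of \cite{CGS}.

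\begin{lemma}\label{forms}
Every vortex satisfies
\begin{equation}\label{up}
e\,ds\wedge dt=u^*\omega-d\langle\mu(u),A\rangle.
\end{equation}
If $u$ takes values in $U$ and $\bar u=\pi\circ u$, then there is a $1$-form $\eta$ on $\Sigma$ such that
\begin{equation}\label{down}
e\,ds\wedge dt=\bar u^*\bar\omega+d\eta,\qquad |d\bar u|\le C|v_s|,\qquad |\eta|+|\partial_s\bar u+\bar J\partial_t\bar u|\le C|\mu(u)||v_s|.
\end{equation}
\end{lemma}

\begin{proof}
Expanding $|v_s|^2=\omega(v_s,v_t)$ and using $\omega(\X_\phi,\X_\psi)=\langle\mu,[\phi,\psi]\rangle$ gives
\[
|v_s|^2=\omega(\partial_su,\partial_tu)-\partial_s\langle\mu(u),\psi\rangle+\partial_t\langle\mu(u),\phi\rangle+\langle\mu(u),\kappa\rangle,
\]
which is \eqref{up}.

The closed invariant form $\omega-\pi^*\bar\omega$ on $U$ pulls back to zero on $\mu^{-1}(0)$. The homotopy operator of the radial retraction therefore gives an invariant primitive $\theta$ which vanishes at every point of $\mu^{-1}(0)$. By Cartan's formula, $\theta(\X_\xi)+\langle\mu,\xi\rangle$ is locally constant, hence zero. So the form $\eta=\theta(v_s)ds+\theta(v_t)dt$ equals $u^*\theta-\langle\mu(u),A\rangle$, and \eqref{up} becomes the identity in \eqref{down}.

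As $\pi$ is invariant, $\partial_s\bar u=d\pi(v_s)$ and $\partial_t\bar u=d\pi(v_t)$. At points of $\mu^{-1}(0)$ the map $d\pi$ kills all $\X_\xi$ and $J\X_\xi$, and it is complex linear on their orthogonal complement. Thus both $\theta$ and $\bar Jd\pi-d\pi J$ vanish there. Since $0$ is a regular value, both are bounded by $C|\mu|$ on $U$. This gives the inequalities.
\end{proof}

\subsection{Two estimates}

Call a positive function $\sigma$ on $\Hh$ {\bf $R$-tempered} if $R|d\sigma|+R^2|\Delta\sigma|\le20\sigma$, where $\Delta=\partial_s^2+\partial_t^2$. This condition is unchanged when $\sigma$ is multiplied by a constant, and it persists when $R$ decreases. The next two propositions are proved in Appendix \ref{app}.

\begin{prop}[Mean value inequality]\label{mean}
There are $\epsilon_0,C_0>0$ such that, if $z\in\Hh$ and $\sigma$ is $r$-tempered, every $\sigma$-vortex on $\Hh$ satisfies
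\[
E(\vv;B_r^+(z))\le\epsilon_0\quad\Longrightarrow\quad r^2e(z)\le C_0E(\vv;B_r^+(z)).
\]
\end{prop}

\begin{prop}[Annulus lemma]\label{annulus}
There are $\epsilon_1,\gamma,C>0$ with the following property. Let $0\le r<R$, let $c\in\Hh$ be real or satisfy $\Imm c>R$, and put $N=\{z\in\Hh: r<|z-c|\le R\}$. Let $\sigma$ be $R$-tempered, and let $\vv$ be a $\sigma$-vortex on $\Hh$ with $|z-c|^2e\le\epsilon_1$ on $N$. Assume that either
\[
{\rm(a)}\ \ |z-c|^2\sigma\ge1\text{ on }N,\qquad\text{or}\qquad{\rm(b)}\ \ R^2\sigma\le\epsilon_1\text{ on }B_R^+(c).
\]
Then for all $z\in N$,
\begin{equation}\label{decay}
|z-c|^2e(z)\le C\Big(\frac r{|z-c|}\Big)^\gamma+C\Big(\frac{|z-c|}R\Big)^\gamma.
\end{equation}
\end{prop}

\subsection{Quoted results}

We use four results from the literature. None of them concerns vortices or bubble trees.

\begin{itemize}
\item[Q1] (\cite[Theorem 2.4]{We2}.) For each $a>0$ there are $\epsilon,C>0$ such that the following holds. Let $z\in\Hh$, and let $f\ge0$ be a $C^2$ function on $B_1^+(z)$ with $\Delta f\ge-a(f+f^2)$, with $|\partial_tf|\le af^{3/2}$ on the real axis, and with $\int f\le\epsilon$. Then $f(z)\le C\int f$.

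\item[Q2] (\cite{Uh}, \cite[Theorem B]{We1}.) Let $\Omega\subset\C$ be a compact domain bounded by a smooth Jordan curve. There are $\epsilon,C>0$ such that each smooth connection on $\Omega$ with $\|F\|_{L^4}\le\epsilon$ is taken by a $W^{2,4}$ gauge transformation to a connection $A$ with $d^*A=0$, $*A|_{\partial\Omega}=0$ and $\|A\|_{W^{1,4}}\le C\|F\|_{L^4}$. (The two gauge conditions are conformally invariant, so the case of the round disk implies the general one.)

\item[Q3] (\cite[Theorems B.4.1 and B.4.2]{MS}.) A pseudoholomorphic map of class $W^{1,4}_{\rm loc}$ with boundary in a properly embedded totally real submanifold is smooth. Suppose $J_i\to J$ in $C^\infty_{\rm loc}$, and $f_i$ are $J_i$-holomorphic maps with a fixed such boundary condition, with images in a compact set and with $df_i$ bounded in $L^4_{\rm loc}$. Then a subsequence converges in $C^\infty_{\rm loc}$, up to the boundary.

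\item[Q4] (\cite[Theorem 4.1.2]{MS}.) Consider a pseudoholomorphic map, for a tame almost complex structure, from a punctured disk, or from a punctured half disk with boundary in a properly embedded Lagrangian. If it has finite energy and relatively compact image, then it extends smoothly over the puncture. (In \cite{MS} the target is compact. The proof uses only a neighborhood of the closure of the image.)
\end{itemize}

\section{Compactness with Bounded Energy Density}\label{sec:local}

In this section $\Sigma$ is $\C$, $\Hh$ or $\D$, the set $Z\subset\Sigma$ is finite, and $R_i\to\infty$. We are given $\sigma_i$-vortices $\vv_i=(A_i,u_i)$ on $\Sigma\cap B_{R_i}(0)$ with bounded energies. We assume that \emph{their densities $e_i$ are uniformly bounded on each compact subset of $\Sigma\sm Z$.} For a holomorphic map $f$ we write $e(f)=|\partial_sf|^2$.

\subsection{Divergent area forms}

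\begin{defn}\label{adiabatic}
The sequence $\vv_i$ {\bf converges adiabatically} to $\bar u$ on $\Sigma\sm Z$ if $\mu(u_i)\to0$ and $\pi\circ u_i\to\bar u$, uniformly on compact subsets of $\Sigma\sm Z$.
\end{defn}

\begin{prop}\label{infinite}
Suppose that $\sigma_i\to\infty$ locally uniformly. Then a subsequence converges adiabatically on $\Sigma\sm Z$ to a $\bar J$-holomorphic map $\bar u:(\Sigma,\partial\Sigma)\to(\bar X,\bar L)$ of finite energy. Moreover $e_i\to e(\bar u)$ weakly-$*$ in $L^\infty$ on compact subsets of $\Sigma\sm Z$.
\end{prop}

\begin{proof}
All bounds and limits are taken on compact subsets of $\Sigma\sm Z$. We have $|\mu(u_i)|^2\le e_i/\sigma_i\to0$, so \eqref{down} applies for large $i$. The maps $\bar u_i$ are uniformly Lipschitz, while $\eta_i$ and $\partial_s\bar u_i+\bar J\partial_t\bar u_i$ tend to zero uniformly. Hence a subsequence of $\bar u_i$ converges, uniformly and with weak-$*$ convergence of first derivatives, to a Lipschitz $\bar J$-holomorphic map $\bar u$ with boundary in $\bar L$. By Q3 it is smooth.

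If $\vartheta$ is a local primitive of $\bar\omega$, then $\bar u_i^*\vartheta+\eta_i\to\bar u^*\vartheta$ weakly. Applying $d$ shows that $e_i\to e(\bar u)$ as distributions in the interior. Since the $e_i$ are bounded, they converge weakly-$*$. In particular $\bar u$ has finite energy, and by Q4 it extends over $Z$.
\end{proof}

\subsection{Convergent area forms}

\begin{prop}\label{finite}
Let $\Sigma$ be $\C$ or $\Hh$. Suppose that the $\sigma_i$ are defined on $B_{R_i}(0)$ and converge in $C^\infty_{\rm loc}(\C)$ to a constant $\sigma\in\{0,1\}$. Then, along a subsequence, there are smooth maps $g_i:\Sigma\to G$ such that $g_i^*\vv_i$ converges in $C^\infty_{\rm loc}(\Sigma\sm Z)$ to a $\sigma$-vortex of finite energy which is smooth on all of $\Sigma$. If $\sigma=0$, the limit can be taken to be $(0,u)$ with $u$ a $J$-holomorphic map.
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{Local gauges.} Let $x\in\Sigma$. Choose a compact convex neighborhood of $x$ in $\Sigma$ bounded by a smooth curve, and shrink it by a dilation about $x$. The curvatures $-\sigma_i\mu(u_i)$ are bounded, so if the neighborhood is small enough, Q2 applies after rescaling for all large $i$. On any small enough $V_x=B_\epsilon(x)\cap\Sigma$ we thus get gauge transformations $h_{x,i}$ such that $h_{x,i}^*\vv_i=(\phi\,ds+\psi\,dt,u)$ has $\phi,\psi$ bounded in $W^{1,4}$, with $\partial_s\phi+\partial_t\psi=0$, and with $\psi=0$ on $\partial\Sigma$.

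Give $Y=X\times\g^\C$ the almost complex structure $I=J\oplus\ii$. By \eqref{vortex}, the map $y=(u,\phi-\ii\psi)$ sends $\partial\Sigma$ to $L\times\g$ and solves
\[
\partial_sy+I\partial_ty=W_i(z,y):=\Big(-\X_\phi(u)-J\X_\psi(u),\ \ii[\phi,\psi]+\ii\sigma_i(z)\mu(u)\Big).
\]
Equivalently, its graph is holomorphic for the smooth almost complex structure
\[
\wt J_i(a+\ii b,\,\zeta)=\big(\ii(a+\ii b),\ I\zeta-aIW_i-bW_i\big)
\]
on $B_{R_i}(0)\times Y$. These structures converge in $C^\infty_{\rm loc}$. On any relatively compact open set they and their limit are tamed by the product symplectic form, once the first factor is given a large weight. The submanifold $\R\times L\times\g$ is Lagrangian for this form.

By Q3 each $y$ is smooth, and so is $h=h_{x,i}$, because $dh=h(h^*A_i)-A_ih$. Since $\phi$ and $\psi$ are bounded, the graphs stay in a compact set and $|du|\le C(1+\sqrt{e_i})$. So $dy$ is bounded in $L^2(V_x)$ and in $L^4_{\rm loc}(V_x\sm Z)$. By Q3 and Q4, a subsequence of $h_{x,i}^*\vv_i$ converges in $C^\infty_{\rm loc}(V_x\sm Z)$ to a $\sigma$-vortex which is smooth on $V_x$.

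{\bf Step 2.} \emph{A global gauge.} Take the sets $V_x$ for $x\in Z$ to be disjoint, and choose $\chi_x\in C_c^\infty(V_x)$ equal to $1$ near $x$. Cover the rest of $\Sigma$ by countably many further sets $V_x$ which miss the supports of these functions, and pass to a diagonal subsequence. Define a connection $A_i'$ by changing $A_i$ on $V_x$, for each $x\in Z$, so that
\[
h_{x,i}^*A_i'=(1-\chi_x)\,h_{x,i}^*A_i.
\]
Then $h_{x,i}^*A_i'$ is bounded in $C^\infty_{\rm loc}(V_x)$ for every member of the cover. Hence all covariant derivatives of the curvature of $A_i'$ are locally bounded on $\Sigma$.

Let $g_i$ be the radial gauge of $A_i'$ centered at $0$. If $\kappa_i'$ is the curvature in this gauge, then
\[
g_i^*A_i'=\Big(\int_0^1r\,\kappa_i'(rz)\,dr\Big)(s\,dt-t\,ds).
\]
So a $C^m_{\rm loc}$ bound on $\kappa_i'$ gives one on $g_i^*A_i'$. Together with the covariant bounds, this gives a $C^{m+1}_{\rm loc}$ bound on $\kappa_i'$. By induction $g_i^*A_i'$ is bounded in $C^\infty_{\rm loc}(\Sigma)$.

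The transition map $k_i=h_{x,i}^{-1}g_i$ satisfies $dk_i=k_i(g_i^*A_i')-(h_{x,i}^*A_i')k_i$, so it is bounded in $C^\infty_{\rm loc}(V_x)$. Along a diagonal subsequence all transition maps converge. Then $g_i^*\vv_i=k_i^*h_{x,i}^*\vv_i$ converges off $Z$, and the limit is smooth on each $V_x$. Its energy is finite by Fatou's lemma.

To define $g_i$ on all of $\Sigma$, compose it with a smooth radial map into $B_{R_i}(0)$ which is the identity on $B_{R_i/2}(0)$. If $\sigma=0$ the limit connection is flat, and one more gauge transformation makes it zero.
\end{proof}

\section{Stable Scaled Disks and the Main Theorem}\label{sec:stable}

We restate the definitions of \cite[Section 4 and Appendix B]{WX}.

\subsection{Scaled holomorphic disks}

Let $\T$ be a finite tree with root $o$. The parent of a vertex $\beta\ne o$ is denoted $\beta'$. We call $\T$ a {\bf based colored tree} if it carries the following data.
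\begin{itemize}
\item A coloring of the vertices by $0,1,\infty$. Along each path to the root the color is nondecreasing, equals $1$ at most once, and ends at $\infty$. No edge joins the colors $0$ and $\infty$.
\item A subtree $\ud\T$ containing $o$, called the base, with a ribbon structure. Attached to it in cyclic order are $k$ semi-infinite edges, the $j$-th at a vertex $\iota(j)$ of color $0$ or $1$.
\end{itemize}
Put $\Sigma_o=\D$. For $\alpha\neq o$, put $\Sigma_\alpha=\Hh$ if $\alpha$ is in the base and $\Sigma_\alpha=\C$ otherwise.

\begin{defn}\label{stable}
A {\bf stable scaled holomorphic disk} $\CC$ of type $\T$ has a component $\CC_\alpha$ of finite energy on each $\Sigma_\alpha$. It is a $J$-holomorphic map $u_\alpha$ to $(X,L)$ for color $0$, an affine vortex $(A_\alpha,u_\alpha)$ for color $1$, and a $\bar J$-holomorphic map $\bar u_\alpha$ to $(\bar X,\bar L)$ for color $\infty$. It also has markings $z_j\in\partial\Sigma_{\iota(j)}$, and a node $z_\beta\in\Sigma_{\beta'}$ for each $\beta\neq o$, which is a boundary point exactly when $\beta$ is in the base. Three conditions are imposed.
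\begin{itemize}
\item[C1] The nodes and markings on each $\Sigma_\alpha$ are distinct. They form a set $Z_\alpha$.
\item[C2] If $\alpha\ne o$ and $E(\CC_\alpha)=0$, then one of the following holds: $\#Z_\alpha\ge2$; or $\alpha$ is in the base and $Z_\alpha$ contains an interior point; or $\alpha$ has color $1$ and $Z_\alpha\neq\emptyset$.
\item[C3] If $\beta$ has color $0$, then $u_\beta(z)\to u_{\beta'}(z_\beta)$ in $X$ as $z\to\infty$. If $\beta\neq o$ has color $1$ or $\infty$, then $[u_\beta](z)$, respectively $\bar u_\beta(z)$, tends to $\bar u_{\beta'}(z_\beta)\in\bar X\subset X/G$.
\end{itemize}
\end{defn}

By Q4, the holomorphic components extend over $\infty$ to spheres and disks.

\subsection{Convergence}

Let $\vv_i$ be $\lambda_i^2$-vortices on $\D$, and let $\ww_i=(w_{1,i},\dots,w_{k,i})$ be distinct points of $\partial\D$ in counterclockwise order.

\begin{defn}\label{conv}
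The sequence $(\vv_i,\ww_i)$ {\bf converges modulo gauge} to $\CC$ if there are M\"obius maps $\varphi_{\alpha,i}$, sending exhausting subsets of $(\Sigma_\alpha,\partial\Sigma_\alpha)$ into $(\D,\partial\D)$ and with $\varphi_{o,i}={\rm Id}$, for which the following hold.
\begin{itemize}
\item[L1] If $\alpha$ has color $0$ or $1$, there are smooth maps $g_{\alpha,i}:\Sigma_\alpha\to G$ such that $g_{\alpha,i}^*\varphi_{\alpha,i}^*\vv_i$ tends in $C^\infty_{\rm loc}(\Sigma_\alpha\sm Z_\alpha)$ to $(0,u_\alpha)$, respectively $(A_\alpha,u_\alpha)$.
\item[L2] If $\alpha$ has color $\infty$, then $\varphi_{\alpha,i}^*\vv_i$ converges adiabatically to $\bar u_\alpha$ on $\Sigma_\alpha\sm Z_\alpha$.
\item[L3] For $\beta\ne o$, the maps $\varphi_{\beta',i}^{-1}\circ\varphi_{\beta,i}$ tend to $z_\beta$ in $C^\infty_{\rm loc}(\Sigma_\beta)$.
\item[L4] For each $j$, the points $\varphi_{\iota(j),i}^{-1}(w_{j,i})$ tend to $z_j$.
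\item[L5] $E(\vv_i)\to\sum_\alpha E(\CC_\alpha)$.
\end{itemize}
\end{defn}

\begin{thm}[Wang--Xu]\label{main}
Assume Hypothesis \ref{hyp}. Let $\lambda_i\to\infty$, and let $\vv_i$ be $\lambda_i^2$-vortices on $\D$ with values in $K$, with $E(\vv_i)\le E_0<\infty$, and with $k\ge0$ boundary markings $\ww_i$. Then a subsequence of $(\vv_i,\ww_i)$ converges modulo gauge to a stable scaled holomorphic disk.
\end{thm}

In \cite{WX} the target is also assumed to be convex at infinity. This serves only to produce the set $K$; see Remark \ref{convex}.

\section{Centers, Scales and the Tree}\label{sec:tree}

From now on $(\vv_i,\ww_i)$ is as in Theorem \ref{main}. We pass to subsequences without renaming them, and we usually omit the index $i$. Put
\[
\delta=\min\{\epsilon_0,\ \epsilon_1/(100C_0)\}.
\]

Take more than $k+E_0/\delta$ disjoint neighborhoods of boundary points of $\D$. Along a subsequence, one of them, say a neighborhood of $p$, contains no marking and carries energy less than $\delta$. We identify $\Hh$ with $\D\sm\{p\}$ by $\Phi(z)=p(z-\ii)/(z+\ii)$. Then $\vv$ becomes a $\sigma$-vortex on $\Hh$, where
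\[
\sigma=\lambda^2\sigma_0,\qquad\sigma_0=4|z+\ii|^{-4}.
\]
Since $|d\sigma_0|\le4\sigma_0$ and $|\Delta\sigma_0|\le16\sigma_0$ on $\Hh$, the function $\sigma$ is $1$-tempered. The chart $-\Phi$ gives the same $\sigma$ and sends $0$ to $p$. Proposition \ref{mean} in that chart shows that \emph{the energy densities on $\D$ are uniformly bounded near $p$.} Everything else takes place in the chart $\Phi$.

\subsection{Choosing the centers}

\begin{lemma}\label{select}
For each $i$ there is a set $S$ with at most $k+E_0/\delta$ elements, together with points $c_a\in\Hh$ and radii $r_a\in[0,1]$ for $a\in S$, such that the following hold.
\begin{enumerate}
\item The $c_a$ lie in a bounded set independent of $i$. Those with $r_a=0$ are exactly the markings. If $r_a>0$, then $E(\vv;B^+_{r_a}(c_a))\ge\delta$.
\item If $a\ne b$, then $c_a\neq c_b$ and $|c_a-c_b|\ge2(r_a+r_b)$.
\item We have $d(z)^2e(z)\le25C_0\delta$ on $\Hh$, where
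\[
d(z)=\min\big\{1,\ \min_{a\in S}\,(|z-c_a|+r_a)\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call $(z,r)\in\Hh\times(0,1]$ \emph{heavy} if $E(\vv;B_r^+(z))\ge\delta$. By the choice of $p$, the markings and the centers of heavy pairs lie in a fixed bounded set. For fixed $i$ the density is continuous, so the heavy pairs form a compact set.

Start with the markings, with radius $0$. At each further step, consider the heavy pairs with $|z-c_a|\ge2(r+r_a)$ for all $a$ chosen so far, and add one with the least radius. Stop when there is none. The added disks are disjoint, so there are at most $E_0/\delta$ steps. This gives (1) and (2).

Let $(z,r)$ be heavy. Then $|z-c_a|<2(r+r_a)$ for some $a$ with $r_a\le r$. Otherwise $(z,r)$ would still have been eligible when the process stopped or first chose a radius larger than $r$. Hence $d(z)<5r$. It follows that the pair $(z,d(z)/5)$ is never heavy, and Proposition \ref{mean} gives (3).
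\end{proof}

\subsection{The tree}

We may assume that $S$ is independent of $i$, and that $1,\dots,k\in S$ label the markings. To $a\in S$ we attach the bounded sequences
\begin{equation}\label{list}
r_a,\qquad |c_a-c_b|\ \ (b\ne a),\qquad \Imm c_a,\qquad 1/\lambda,\qquad 1.
\end{equation}
We may assume that each of them is always zero or always positive. We may also assume that the ratio of any two positive ones, for any elements of $S$, converges in $[0,\infty]$. Write $x\lesssim y$ if $x=O(y)$, write $x\ll y$ if $x=o(y)$, and write $x\asymp y$ if $x\lesssim y\lesssim x$.

A {\bf scale} of $a$ is a positive sequence $\rho\gtrsim r_a$ such that $\rho\asymp x$ for some $x$ in \eqref{list}. Up to $\asymp$, the scales of $a$ form a finite totally ordered set whose largest element is $1$.

\begin{lemma}\label{merge}
If $\rho$ is a scale of $a$ and $|c_a-c_b|\lesssim\rho$, then $\rho$ is a scale of $b$.
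\end{lemma}

\begin{proof}
Let $b\neq a$ and $\ell=|c_a-c_b|$. Then $r_a,r_b\le\ell\lesssim\rho$. If $\rho\asymp\ell$ we are done. Otherwise $\rho\gg\ell$, so $\rho$ is comparable to an entry of \eqref{list} other than $r_a$ and $\ell$. Replacing $a$ by $b$ changes such an entry by at most $\ell$.
\end{proof}

\subsubsection*{Vertices and edges}
Consider the pairs $(a,\rho)$ with $\rho$ a scale of $a$. Identify $(a,\rho)$ with $(b,\rho')$ when $\rho\asymp\rho'$ and $|c_a-c_b|\lesssim\rho$. The classes $\alpha=[a,\rho]$ are the vertices of $\T$, and the root $o$ is the common class $[a,1]$. (If $S$ is empty, $\T$ consists of the root alone.) By Lemma \ref{merge}, the vertex $\alpha=[a,\rho]$ is represented by every element of
\[
S_\alpha=\{b\in S:|c_a-c_b|\lesssim\rho\},
\]
and all these elements have the same scales above $\rho$. So for $\alpha\ne o$ we can define the parent $\alpha'=[a,\rho']$, where $\rho'$ is the next larger scale of $a$. Taking parents repeatedly leads to $o$, so $\T$ is a rooted tree.

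\subsubsection*{Base, colors and charts}
The vertex $\alpha=[a,\rho]$ belongs to the base if $\Imm c_a\lesssim\rho$. Its color is $0$, $1$ or $\infty$ according as $\rho\ll1/\lambda$, $\rho\asymp1/\lambda$ or $\rho\gg1/\lambda$. Neither notion depends on the representative, and the parent of a base vertex is in the base.

For $\alpha\neq o$ fix a representative $(a,\rho)$. Put $c_\alpha=\operatorname{Re}c_a$ if $\alpha$ is in the base, and $c_\alpha=c_a$ otherwise. Put $\rho_\alpha=\lambda^{-1}\sigma_0(c_\alpha)^{-1/2}$ if $\alpha$ has color $1$, and $\rho_\alpha=\rho$ otherwise; in both cases $\rho_\alpha\asymp\rho$. For the root put $c_o=0$ and $\rho_o=1$. Define
\[
\tau_\alpha(z)=c_\alpha+\rho_\alpha z.
\]

\subsubsection*{Markings and nodes}
For a marking $j$, let $\iota(j)=[j,\rho]$ with $\rho$ the least scale of $j$. This vertex is in the base. It has color $0$ or $1$, because $1/\lambda$ is a scale of $j$. We regard $j$ as a child of $j'=\iota(j)$, with $S_j=\{j\}$ and $\rho_j=0$. So from now on a {\bf child} $\beta$ is either a vertex other than the root or a marking.

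There is no scale between a child and its parent. This is the main property of the tree:
\begin{equation}\label{gap}
\text{if }a\in S_\beta,\text{ then each entry of \eqref{list} is }\lesssim\rho_\beta\text{ or }\gtrsim\rho_{\beta'}.
\end{equation}
Applied to $1/\lambda$, it shows that no edge joins the colors $0$ and $\infty$. The other conditions on the coloring hold because $\rho_\beta\ll\rho_{\beta'}$ and $\lambda\to\infty$.

For each child $\beta$ we may assume that the bounded sequence $\tau_{\beta'}^{-1}(c_\beta)$ has a limit $z_\beta$. Let $Z_\alpha$ be the set of the points $z_\beta$ with $\beta'=\alpha$.

\begin{lemma}\label{special}
Let $\alpha$ be a vertex.
\begin{enumerate}
\item $Z_\alpha$ is the set of limits of $\tau_\alpha^{-1}(c_a)$, for $a\in S_\alpha$ with $r_a\ll\rho_\alpha$.
\item Distinct children $\beta$ of $\alpha$ give distinct points $z_\beta\in\Sigma_\alpha$. The point $z_\beta$ is on the boundary exactly when $\beta$ is a marking or a base vertex.
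\end{enumerate}
\end{lemma}

\begin{proof}
If $a\in S_\beta$ for a child $\beta$ of $\alpha$, then $r_a+|c_a-c_\beta|\lesssim\rho_\beta\ll\rho_\alpha$, so $\tau_\alpha^{-1}(c_a)\to z_\beta$. Conversely, let $a\in S_\alpha$ and $r_a\ll\rho_\alpha$. Then $a$ lies in $S_\beta$ for exactly one child $\beta$ of $\alpha$. This child is given by the largest scale of $a$ below $\rho_\alpha$; if there is no such scale, then $r_a=0$ and $\beta$ is the marking $a$. This proves (1).

If $a\in S_\beta$ and $b\notin S_\beta$, then $|c_a-c_b|\gtrsim\rho_\alpha$ by \eqref{gap}. So the points $z_\beta$ are distinct. If $\beta$ is a marking or a base vertex, then $c_\beta$, $c_\alpha$ and $z_\beta$ are real. Otherwise $\Imm c_\beta\gtrsim\rho_\alpha$ by \eqref{gap}, so $\Imm z_\beta>0$ when $\alpha$ is in the base.
\end{proof}

Order the base edges and semi-infinite edges at each base vertex by the positions of the points $z_\beta$ on the boundary, with the edge to the parent at $\infty$. This gives a ribbon structure. The maps $\tau_\alpha$ preserve the order of $\R$, so the semi-infinite edges occur in the cyclic order of the markings. Thus $\T$ is a based colored tree, and C1 holds.

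Put $\varphi_\alpha=\Phi\circ\tau_\alpha$ for $\alpha\ne o$, and $\varphi_o={\rm Id}$. With $Z_o$ regarded as a subset of $\D$ by means of $\Phi$, conditions L3 and L4 hold by the definition of $z_\beta$.

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{The components}

Fix a vertex $\alpha$ and a compact set $Q\subset\Sigma_\alpha\sm Z_\alpha$. For the root, take $Q\subset\Hh\sm Z_o$. We claim that $d\circ\tau_\alpha\gtrsim\rho_\alpha$ uniformly on $Q$. Indeed, each $a\in S$ falls into one of three cases. If $a\notin S_\alpha$, then $\tau_\alpha^{-1}(c_a)\to\infty$. If $a\in S_\alpha$ and $r_a\ll\rho_\alpha$, then $\tau_\alpha^{-1}(c_a)$ tends to a point of $Z_\alpha$. In the remaining case $r_a\asymp\rho_\alpha$.

By Lemma \ref{select}(3), the densities of $\varphi_\alpha^*\vv$ are therefore uniformly bounded on compact subsets of $\Sigma_\alpha\sm Z_\alpha$. For the root this also uses the bound near $p$. For $\alpha\neq o$ we have $\rho_\alpha\to0$, and $\varphi_\alpha^*\vv$ is a vortex for $\lambda^2\rho_\alpha^2\,\sigma_0\circ\tau_\alpha$ on $\Sigma_\alpha\cap B_{R_i}(0)$, where $R_i\to\infty$ slowly. This function tends to $0$ or $1$ in $C^\infty_{\rm loc}(\C)$, or locally uniformly to $\infty$, according to the color of $\alpha$.

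Propositions \ref{infinite} and \ref{finite} now provide components $\CC_\alpha$ which satisfy L1 and L2. In all cases the densities converge weakly-$*$ on compact subsets of $\Sigma_\alpha\sm Z_\alpha$.

\subsection{Stability}

Let $\alpha\ne o$. Suppose first that $r_a\asymp\rho_\alpha$ for some $a\in S_\alpha$. By Lemmas \ref{select}(2) and \ref{special}(1), the sets $\tau_\alpha^{-1}(B^+_{r_a}(c_a))$ stay in a compact subset of $\Sigma_\alpha\sm Z_\alpha$. Each carries energy at least $\delta$, so $E(\CC_\alpha)\ge\delta$.

Otherwise every $a\in S_\alpha$ contributes a point to $Z_\alpha$. Fix one such $a$. Then $\rho_\alpha$ is comparable to some $|c_a-c_b|$, to $\Imm c_a$, or to $1/\lambda$. In the first case $Z_\alpha$ has at least two points. In the second, $\alpha$ is in the base and $Z_\alpha$ has an interior point. In the third, $\alpha$ has color $1$ and $Z_\alpha\ne\emptyset$. This proves C2.

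\subsection{The necks}

For a child $\beta$ and $T>1$, put
\[
N_\beta(T)=\{z\in\Hh:\ T\rho_\beta<|z-c_\beta|\le\rho_{\beta'}/T\}.
\]
We check that Proposition \ref{annulus} applies to $N_\beta(T_0)$, for a large constant $T_0$ and all large $i$. Each hypothesis comes from \eqref{gap}.
\begin{itemize}
\item We have $|c_a-c_\beta|\lesssim\rho_\beta$ for $a\in S_\beta$, and $|c_a-c_\beta|\gtrsim\rho_{\beta'}$ for $a\notin S_\beta$. Also $\rho_{\beta'}/T_0\le1$. So $d(z)\ge|z-c_\beta|/2$ on $N_\beta(T_0)$, and there $|z-c_\beta|^2e\le100C_0\delta\le\epsilon_1$.
\item Either $c_\beta$ is real, or $\Imm c_\beta\gtrsim\rho_{\beta'}$ and hence $\Imm c_\beta>\rho_{\beta'}/T_0$.
\item Either $1/\lambda\lesssim\rho_\beta$ and (a) holds, or $1/\lambda\gtrsim\rho_{\beta'}$ and (b) holds.
\end{itemize}
Integrate \eqref{decay} over $N_\beta(T)$, and its square root along radial segments and circular arcs. For $T\ge T_0$ and large $i$ we obtain
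\begin{equation}\label{neck}
E(\vv;N_\beta(T))\le CT^{-\gamma},\qquad\operatorname{diam}\,[u](N_\beta(T))\le CT^{-\gamma/2},
\end{equation}
with $C$ independent of $T$.

\subsection{No energy is lost}

For large $T$ and then large $i$, the half plane is, up to a null set, the disjoint union of the necks $N_\beta(T)$ and the sets
\[
M_\alpha(T)=B^+_{T\rho_\alpha}(c_\alpha)\sm\bigcup_{\beta'=\alpha}B_{\rho_\alpha/T}(c_\beta).
\]
For the root, the first disk is replaced by $\Hh$. Viewed in $\Sigma_\alpha$, the sets $M_\alpha(T)$ stay in a compact subset of $\Sigma_\alpha\sm Z_\alpha$, and their boundary circles converge as $i\to\infty$. The limit sets exhaust $\Sigma_\alpha\sm Z_\alpha$ as $T\to\infty$. Since the densities are bounded and converge weakly-$*$,
\[
\lim_{T\to\infty}\lim_{i\to\infty}E(\vv;M_\alpha(T))=E(\CC_\alpha).
\]
Together with \eqref{neck}, this proves L5.

\subsection{The components connect}

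Let $f_\alpha:\Sigma_\alpha\to X/G$ be the continuous map induced by $\CC_\alpha$. By L1 and L2, $[u]\circ\tau_\alpha\to f_\alpha$ away from $Z_\alpha$. Let $\beta\neq o$ be a vertex and let $T$ be large. Take $x\in\Sigma_\beta$ with $|x|>T$, and $y\in\Sigma_{\beta'}$ with $0<|y-z_\beta|<1/T$. For large $i$, both $\tau_\beta(x)$ and $\tau_{\beta'}(y)$ lie in $N_\beta(T)$. So \eqref{neck} gives
\[
\operatorname{dist}\big(f_\beta(x),f_{\beta'}(y)\big)\le CT^{-\gamma/2}.
\]
Letting $y\to z_\beta$ shows that $f_\beta(x)\to f_{\beta'}(z_\beta)$ as $x\to\infty$. This is C3 when $\beta$ has color $1$ or $\infty$.

If $\beta$ has color $0$, then $u_\beta(\infty)$ exists by Q4, and we have shown that it lies in the orbit of $u_{\beta'}(z_\beta)$. Multiplying the gauge transformations $g_{\beta,i}$ by a constant makes the two points equal. We do this for each vertex of color $0$, treating parents before their children. Then C3 holds at every edge, and Theorem \ref{main} is proved.\qed

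\appendix

\section{Estimates for Vortices}\label{app}

\subsection{The mean value inequality}

Let $\nabla$ be the Levi-Civita connection of $X$, with curvature $R^X$. For sections $V$ of $u^*TX$ and $\g$-valued functions $\xi$, put
\[
D_sV=\nabla_sV+\nabla_V\X_\phi,\qquad D_s\xi=\partial_s\xi+[\phi,\xi],
\]
and define $D_t$ in the same way with $\psi$. In an expression $\nabla_V\X_\xi$ the value of $\xi$ is held fixed. These derivatives preserve the metrics and are gauge covariant, so identities between them can be checked in a gauge where $A$ vanishes at the given point. Writing $\mu$ for $\mu(u)$ and using $\kappa=-\sigma\mu$, we find
\begin{gather*}
D_sv_t-D_tv_s=-\sigma\X_\mu,\qquad [D_s,D_t]V=R^X(v_s,v_t)V-\sigma\nabla_V\X_\mu,\\
D_s\mu=d\mu(v_s),\qquad D_s\X_\mu=\X_{D_s\mu}+\nabla_{v_s}\X_\mu,\qquad D_sJ=\nabla_{v_s}J,
\end{gather*}
and likewise for $D_t$. Since $\omega$ is closed, $\nabla_{JV}J=-J\nabla_VJ=(\nabla_VJ)J$ (see \cite[Lemma C.7.1]{MS}). Hence $(\nabla_{v_t}J)v_s=(\nabla_{v_s}J)v_t$, and
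\begin{equation}\label{div}
D_sv_s+D_tv_t=D_t(Jv_s)-D_s(Jv_t)=\sigma J\X_\mu.
\end{equation}

\begin{proof}[Proof of Proposition \ref{mean}]
After rescaling we may assume that $r=1$, so that $|d\sigma|+|\Delta\sigma|\le20\sigma$. We verify the hypotheses of Q1 for $e$. Put $v=|v_s|=|v_t|$. The identities above give
\begin{align*}
(D_s^2+D_t^2)v_s&=D_s(\sigma J\X_\mu)+D_t(\sigma\X_\mu)-[D_s,D_t]v_t\\
&=\sigma\big(J\X_{D_s\mu}+\X_{D_t\mu}\big)+O\big(\sigma|\mu|(1+v)+v^3\big),\\
(D_s^2+D_t^2)\mu&=\sigma\,d\mu(J\X_\mu)+O(v^2).
\end{align*}
By the definition of the moment map,
\[
\langle J\X_{D_s\mu}+\X_{D_t\mu},v_s\rangle=|D_s\mu|^2+|D_t\mu|^2\ge0,\qquad\langle d\mu(J\X_\mu),\mu\rangle=|\X_\mu|^2.
\]
Also $|D_s\mu|+|D_t\mu|\le Cv$. Dropping nonnegative terms, we get
\[
\tfrac12\Delta e\ge\sigma^2|\X_\mu|^2-C\sigma|\mu|(v+v^2)-C\big(v^4+\sigma|\mu|^2\big).
\]
The action is free near $\mu^{-1}(0)$, so $|\mu|\le C(|\X_\mu|+|\mu|^2)$ on $K$. Thus $\sigma|\mu|\le C(\sigma|\X_\mu|+e)$, and Young's inequality yields $\Delta e\ge-C(e+e^2)$.

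On the real axis $\mu=0$, the vector $v_s$ is tangent to $L$, and $v_t=Jv_s$ is normal to $L$. Moreover $\langle v_t,v_s\rangle$ vanishes identically. So on the real axis
\[
\tfrac12\partial_te=\langle D_tv_s,v_s\rangle=\langle D_sv_t,v_s\rangle=-\langle v_t,D_sv_s\rangle=-\langle v_t,{\rm II}(v_s,v_s)\rangle,
\]
where ${\rm II}$ is the second fundamental form of $L$. Hence $|\partial_te|\le Ce^{3/2}$ there, and Q1 applies.
\end{proof}

\begin{rem}\label{convex}
For an invariant function $f$ on $X$, \eqref{div} gives
\[
\Delta(f\circ u)=\nabla^2f(v_s,v_s)+\nabla^2f(Jv_s,Jv_s)+\sigma\,df(J\X_\mu).
\]
Convexity at infinity \cite{CGMS,WX} provides a proper $f\ge0$ for which the right side is nonnegative wherever $f$ is large. As in \cite{CGMS}, the maximum principle then confines all disk vortices to one compact set. So for such targets Theorem \ref{main} needs only the energy bound.
\end{rem}

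\subsection{The annulus lemma}

We recall the ordinary local action (cf.\ \cite[Section 4.4]{MS}). Let $(M,\Omega,\Lambda)$ be $(X,\omega,L)$ or $(\bar X,\bar\omega,\bar L)$. Let $x$ be a loop, or a path with both ends on $\Lambda$, which lies in $K$, respectively $\bar X$, and has small length $\ell$. If $x$ is a path, close it up by the short geodesic of $\Lambda$ between its ends. This geodesic has length at most $C\ell$, since $\Lambda$ is compact and embedded. Let ${\bm a}(x)$ be the integral of $\Omega$ over the geodesic cone from $x(0)$ to the resulting loop. Then
\begin{equation}\label{action}
|{\bm a}(x)|\le C\ell^2,\qquad\frac d{ds}{\bm a}(f(s,\cdot))=\int\Omega(\partial_sf,\partial_tf)\,dt
\end{equation}
for any smooth family $f(s,\cdot)$ of such loops or paths. The inequality holds because the cone has area at most $C\ell^2$. The identity is Stokes' theorem in a small ball, where $\Omega$ is exact; the closing geodesics sweep out a surface in $\Lambda$, which contributes nothing.

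\begin{proof}[Proof of Proposition \ref{annulus}]
The case $r=0$ follows by letting $r\to0$, so let $r>0$. In this proof we use the coordinates $z=c+\exp(s+\ii t)$. Here $s\in[s_-,s_+]=[\log r,\log R]$, and $t$ runs over $[0,\pi]$ if $c$ is real and over $\R/2\pi\mathbb Z$ otherwise. In these coordinates $\vv$ is a vortex for $\wt\sigma=|z-c|^2\sigma$, with density $\wt e=|z-c|^2e\le\epsilon_1$.

{\bf Step 1.} We find a map $f$ to $(M,\Lambda)$, a function $\varrho$, and a $1$-form $\eta$ whose pullback to $\partial\Hh$ is zero, such that
\begin{equation}\label{model}
\wt e\le\varrho\le2\epsilon_1,\qquad\varrho\,ds\wedge dt=f^*\Omega+d\eta,\qquad|df|^2+|\eta|\le C\varrho.
\end{equation}

In case (a) we have $|\mu(u)|^2\le\wt e\le\epsilon_1$, so $u$ takes values in $U$ if $\epsilon_1$ is small. Take $f=\pi\circ u$ and $\varrho=\wt e$, with $\eta$ as in \eqref{down}. This form vanishes on $\partial\Hh$, because $\mu(u)$ does.

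In case (b) put $q=\epsilon_1|z-c|^2/R^2$. Then $\wt\sigma\le q\le\epsilon_1$ for all $s\le s_+$, and $\partial_sq=2q$. In the radial gauge on $B_R^+(c)$ centered at $c$, we have $A=\psi\,dt$, where $\partial_s\psi=-\wt\sigma\mu(u)$ and $\psi\to0$ as $s\to-\infty$. So $|\psi|\le Cq$. By \eqref{up}, we can take
\[
f=u,\qquad\varrho=\wt e+q,\qquad\eta=\big(q/2-\langle\mu(u),\psi\rangle\big)dt.
\]

{\bf Step 2.} If $\epsilon_1$ is small, the curves $f(s,\cdot)$ are short, and we can define
\[
P(s)={\bm a}(f(s,\cdot))+\int\eta(\partial_t)\,dt.
\]
By \eqref{action}, \eqref{model} and Stokes' theorem, $P'(s)=\int\varrho(s,t)\,dt$. The same formulas and the Cauchy--Schwarz inequality give $\gamma|P|\le P'$ for a constant $\gamma>0$. So $P$ is bounded by a constant, and both $\exp(\gamma s)P$ and $\exp(-\gamma s)P$ are nondecreasing. Hence
\[
-C\exp\big(-\gamma(s-s_-)\big)\le P(s)\le C\exp\big(-\gamma(s_+-s)\big).
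\]

Let $z\in N$ and $s=\log|z-c|$. If $s$ is within distance $1$ of $s_-$ or $s_+$, then \eqref{decay} follows from $\wt e\le\epsilon_1$. Otherwise $B^+_{|z-c|/2}(z)$ lies in the part of $N$ over $[s-1,s+1]$, so its energy is at most $P(s+1)-P(s-1)$. This quantity is bounded by the right side of \eqref{decay}. It is also at most $8\pi\epsilon_1$, which we may take to be less than $\epsilon_0$. Proposition \ref{mean} now gives \eqref{decay}.
\end{proof}

\begin{rem}
The energy gap and the decay of affine vortices over $\Hh$, also established in \cite{WX}, follow from the two estimates, because $\sigma=1$ is $R$-tempered for every $R$. If $E(\vv)\le\epsilon_0$, letting $r\to\infty$ in Proposition \ref{mean} gives $e=0$. In general that proposition gives $|z|^2e\to0$ at infinity. Proposition \ref{annulus}(a) with $R\to\infty$ then gives $e=O(|z|^{-2-\gamma})$, so $[u]$ converges to a point of $\bar L$.
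\end{rem}

\end{document}
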